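\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,times}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}

\title{The expected connectivity-profile of random increasing
$k$-trees:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the asymptotic estimates of
Darrasse, Hwang, Bodini and Soria for the expected number of vertices
at distance $d=O(\log n)$ from the root of a random increasing
$k$-tree. Counting words gives an exact integral over a circle, which
is evaluated by a residue when $d$ is fixed and by dominated
convergence when $d\to\infty$. Their general estimate is obtained as
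stated. Their simplified estimate for $d=o(\log n)$ needs an extra
factor unless $d=o(\sqrt{\log n})$, and we supply it.
\end{abstract}

\section{Introduction}

A $k$-tree is grown from a $k$-clique by repeatedly joining a new
vertex to all vertices of some $k$-clique already present. If that
clique is always picked uniformly, the result is a \emph{random
increasing $k$-tree}. These graphs have power-law degrees~\cite{Gao}
and short distances, which makes them a convenient model of complex
networks.

Distances are recorded by the \emph{connectivity-profile}, the
sequence of level sizes in a breadth-first search from the root. The
main theorem of Darrasse, Hwang, Bodini and
Soria~\cite[Theorem~2]{DHBS} gives the expected size of level $d$
after $n$ steps, asymptotically, for $d=O(\log n)$. The proof
outlined there marks $d$ by a variable $w$ and solves a system of $k$
differential equations of Cauchy--Euler type. One then has to find
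the coefficients of the solution, control the $k$ zeros of the
indicial polynomial for complex $w$, extract $n$ by singularity
analysis, and extract $d$ by the saddle-point method. The later
journal article~\cite{DHS} is based, according to its abstract, on a
bijection with trees, linear systems, and a notion of
Flajolet--Odlyzko admissibility.

Related models have been treated in other ways. Albenque and
Marckert~\cite{AM} read distances in stack-triangulations from words
attached to the faces. Kolossv\'ary, Komj\'athy and
V\'ag\'o~\cite{KKV} use such words, with the coupon collector's
waiting time, to obtain a central limit theorem and the diameter for
Apollonian networks in any dimension. Panholzer and Seitz~\cite{PS}
give a central limit theorem for distances in ordered increasing
$k$-trees. Cooper, Frieze and Uehara~\cite{CFU} find the height of
random $k$-trees; they cut time into intervals and bound the expected
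level sizes, above and below, by coefficients of large powers of
rational functions.

We borrow the coding by words from~\cite{AM,KKV}. The expected number
of cliques carrying a given word depends only on its length, and is
given by a product like the classical one for the profile of
recursive trees (see~\cite{Drmota}). Our point is that the whole
analysis can be done in the variable $x$ that marks this length. The
expected profile is exactly the constant term of a product in which
$n$ and $d$ occur in separate, explicit factors. On a circle around
the origin both factors are largest at the positive real point, so
the standard saddle-point argument for large powers
\cite[Chapter~VIII]{FS} takes only a few lines. Table~\ref{tb}
compares the two proofs. Beyond basic real and complex analysis, we
use only the formulas of Gauss and Stirling for the Gamma function.

\begin{table}[ht]
\begin{center}
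\begin{tabular}{|r||c|c|}\hline
 & Proof in~\cite{DHBS} & Present proof\\ \hline\hline
Exact solution & differential system & counting words\\ \hline
Singularities & $k$ algebraic exponents $\lambda_m(w)$
 & poles at $0,1,\dots,k-1$\\ \hline
Leading constant & coefficients of the solution
 & an explicit polynomial\\ \hline
Dependence on $n$ & singularity analysis & Gauss's product\\ \hline
Saddle-point bounds & study of the complex zeros
 & distance from a circle to a point\\ \hline
\end{tabular}
\end{center}
\caption{\emph{The ingredients of the two proofs.}}\label{tb}
\end{table}

One part of the theorem has to be amended. Its general estimate,
\eqref{E2} below, is proved here exactly as stated. Its simplified
estimate, \eqref{E0} below, is asserted in~\cite{DHBS} for all
$d=o(\log n)$, but it contradicts \eqref{E2} unless
$d=o(\sqrt{\log n})$. We prove it in this smaller range, and a
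corrected form in the whole range. (We have not had access to the
full text of~\cite{DHS}, and claim no priority for the correction.)
The limit laws announced in the last section of~\cite{DHBS} are a
separate result and are not considered here.

Section~\ref{sec:def} defines the model and derives the exact
formula. Section~\ref{sec:profile} deduces the asymptotic estimates,
first for fixed $d$ and then for growing $d$, and ends with two
consequences.

\section{Random increasing $k$-trees and generating functions}
\label{sec:def}

The integers $k\ge2$ and $1\le j\le k$ are fixed throughout.

\paragraph{Increasing $k$-trees and words.}
\begin{definition}
Start from the root-clique on the vertices $1,\dots,k$. At step
$n\ge1$, choose a $k$-clique of the current graph uniformly at random
and attach to it the new vertex $n+k$, joined to all its vertices.
The \emph{level} of a vertex is its graph distance to the set
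$\{1,\dots,j\}$. For $d\ge1$, let $X_{n;d,j}$ be the number of
vertices of level $d$ among the first $n$ attached.
\end{definition}

Each step creates $k$ new $k$-cliques, so there are $kn+1$ after $n$
steps. The neighbors of a new vertex are mutually adjacent. It
therefore changes no earlier distance, and its level is one more than
the least level in the chosen clique.

We regard each $k$-clique as an ordered tuple and give it a word over
$\{1,\dots,k\}$. The root-clique $(1,\dots,k)$ gets the empty word.
When $v$ is attached to a clique with word $\omega$, the clique
obtained by replacing the $i$th entry by $v$ gets the word
$\omega i$. Several cliques may carry the same word.

Read a word from left to right, keeping a set $M$ of \emph{missing
letters}, initially $\{1,\dots,j\}$. Each letter read is removed from
$M$ if it is there. Whenever $M$ becomes empty, we say that a
\emph{block} is completed, and reset $M$ to $\{1,\dots,k\}$. Let
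$b(\omega)$ be the number of completed blocks of $\omega$, and let
$M(\omega)\ne\emptyset$ be the final set.

In a clique with word $\omega$, the entries in the positions
$M(\omega)$ have level $b(\omega)$, and the others have level
$b(\omega)+1$. Indeed, this holds for the root-clique. If it holds
for a given clique, then
\begin{equation}\label{level}
  \text{a vertex attached to that clique has level } b(\omega)+1.
\end{equation}
Placing this vertex in position $i$ removes $i$ from the set of
positions of level $b(\omega)$. If none is left, all $k$ positions
have level $b(\omega)+1$, in agreement with the reset. By induction,
the claim and \eqref{level} hold for every clique.

\paragraph{Generating functions.}
Define
\[
  R_n(x):=\prod_{0\le m<n}\Bigl(1+\frac{x}{km+1}\Bigr),\qquad
  B_j(x):=\prod_{1\le i\le j}\frac{i}{x-k+i},\qquad
  P(x):=\frac1{B_k(x)}=\binom xk,
\]
and
\[
  G(x):=B_j(x)P(x)\cdot\frac{P(x)-1}{x-k}.
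\]
Here $B_jP=\frac{j!}{k!}\prod_{0\le s<k-j}(x-s)$. The last fraction
is a difference quotient of $P$, because $P(k)=1$, and $P'>0$ on
$[k-1,\infty)$. Hence $G$ is a polynomial, positive on
$[k-1,\infty)$, and $G(k-1)=j/k$.

\begin{theorem}\label{thm-exact}
For all $n\ge0$, $d\ge1$ and $r>k-1$,
\begin{equation}\label{exact}
  \E(X_{n;d,j})=\frac1{2\pi i}\oint_{|x|=r}
  \frac{R_n(x)G(x)}{P(x)^d}\,\frac{\mathrm{d}x}{x}-c,
\end{equation}
where $c=1/k$ if $d=1$ and $j<k$, and $c=0$ otherwise.
\end{theorem}

\begin{proof}
Let $a_n(\omega)$ be the expected number of cliques with word
$\omega$ after $n$ steps. For the empty word it is always $1$. For
the other words it is $0$ at $n=0$, and
\[
  a_{n+1}(\omega i)=a_n(\omega i)+\frac{a_n(\omega)}{kn+1}.
\]
Thus $a_n(\omega)=[x^{|\omega|}]R_n(x)$. The vertices attached to
cliques with word $\omega$ correspond one-to-one to the cliques with
word $\omega1$. So, by \eqref{level}, for $r>k$,
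\begin{equation}\label{ct}
  \E(X_{n;d,j})=\sum_{b(\omega)=d-1}[x^{|\omega|+1}]R_n(x)
  =\frac1{2\pi i}\oint_{|x|=r}R_n(x)F_d(x)\frac{\mathrm{d}x}x,
\end{equation}
where $F_d(x):=\sum_{b(\omega)=d-1}x^{-|\omega|-1}$ converges
absolutely for $|x|>k$.

Give each letter the weight $1/x$. While $i$ letters are missing, we
read any number of the other $k-i$ letters and then a missing one;
the total weight of doing so is
\[
  \frac{i/x}{1-(k-i)/x}=\frac{i}{x-k+i}.
\]
The first block thus has total weight $B_j$, and each later block
$B_k$. All words together have weight $x/(x-k)$. Removing those that
begin with a completed block leaves $(1-B_j)x/(x-k)$ for an
unfinished first block, and $(1-B_k)x/(x-k)$ for an unfinished later
one. Consequently
\[
  F_d=B_jB_k^{d-2}\,\frac{1-B_k}{x-k}=\frac{G}{P^d}\quad(d\ge2),
  \qquad
  F_1=\frac{1-B_j}{x-k}=\frac GP-\frac{B_jP-1}{x-k}.
\]
The last fraction is a polynomial, equal at $x=0$ to $1/k$ if $j<k$
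and to $0$ if $j=k$. As $R_n(0)=1$, this proves \eqref{exact} for
$r>k$. The integrand of \eqref{exact} has no poles outside
$\{0,1,\dots,k-1\}$, so any $r>k-1$ will do.
\end{proof}

\section{Expected connectivity-profile}
\label{sec:profile}

Put $L:=(\log n)/k$ and write $R_n(x)G(x)=A_n(x)e^{Lx}$. Gauss's
formula states that $z(z+1)\cdots(z+n-1)/((n-1)!\,n^z)\to1/\Gamma(z)$
uniformly on compact subsets of $\mathbb C$. Applied at $z=(x+1)/k$
and at $z=1/k$, it gives
\begin{equation}\label{gauss}
  A_n(x)\to A(x):=\frac{\Gamma(1/k)\,G(x)}{\Gamma((x+1)/k)}
\end{equation}
uniformly on compact sets. The entire function $A$ is positive on
$[k-1,\infty)$, and $A(k-1)=\Gamma(1/k)j/k$. We also note that
\[
  P(k-1+y)=\frac{y\,Q(y)}k,\qquad
  Q(y):=\prod_{1\le i<k}\Bigl(1+\frac yi\Bigr).
\]

Suppose first that $d$ is fixed, and evaluate \eqref{exact} by
residues. Integrating over circles of radius $1/2$ shows that the
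poles $0,\dots,k-2$ contribute $O(e^{(k-3/2)L})=o(n^{1-1/k})$. The
residue at $k-1$ is
\[
  k^dn^{1-1/k}\,[y^{d-1}]\;e^{Ly}\,
  \frac{A_n(k-1+y)}{(k-1+y)Q(y)^d}.
\]
By \eqref{gauss}, each Taylor coefficient of the fraction converges
as $n\to\infty$, the constant one to $A(k-1)/(k-1)$. The highest
power of $L$ therefore dominates, and
\begin{equation}\label{E0}
  \E(X_{n;d,j})\sim\Gamma(1/k)\frac{j}{k-1}\cdot
  \frac{(\log n)^{d-1}}{(d-1)!}\,n^{1-1/k}.
\end{equation}
The main theorem lets $d$ grow. We write $H_m:=\sum_{1\le i\le m}1/i$.

\begin{theorem}\label{thm-E}
Uniformly for $1\le d=o(\log n)$,
\begin{equation}\label{E1}
  \E(X_{n;d,j})\sim\Gamma(1/k)\frac{j}{k-1}\cdot
  \frac{(\log n)^{d-1}}{(d-1)!}\,n^{1-1/k}
  \exp\left(-\frac{kH_{k-1}d^2}{\log n}
  +O\Bigl(\frac{d^3}{\log^2n}\Bigr)\right).
\end{equation}
Uniformly for $d\to\infty$, $d=O(\log n)$,
\begin{equation}\label{E2}
  \E(X_{n;d,j})\sim
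  \frac{\Gamma(1/k)\,h_{j,1}(\rho)\,\rho^{-d}\,n^{\lambda_1(\rho)-1/k}}
  {\Gamma(\lambda_1(\rho))
  \sqrt{2\pi(\rho\lambda_1'(\rho)+\rho^2\lambda_1''(\rho))\log n}}.
\end{equation}
Here $\lambda_1(w)$ is the root $\theta$ of largest real part of
$\prod_{1\le\ell\le k}(\theta-\ell/k)=k!\,w/k^k$, the number $\rho>0$
is determined by $\rho\lambda_1'(\rho)=d/\log n$, and
\begin{equation}\label{h}
  h_{j,1}(w):=\frac{j!\,w(w-1)}{(k\lambda_1(w)-1)
  \Bigl(\sum_{1\le s\le k}\frac1{k\lambda_1(w)-s}\Bigr)
  \prod_{k-j+1\le s\le k+1}(k\lambda_1(w)-s)},
\end{equation}
extended by continuity to $w=1$.
\end{theorem}

\begin{proof}
Uniformity follows if the estimates hold along every sequence of
pairs $(n,d)$ in the stated ranges. Passing to subsequences, we may
assume that $d$ is constant or tends to infinity. The first case is
\eqref{E0}, so let $d\to\infty$ with $d=O(\log n)$.

\medskip\noindent\emph{The integral.}
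For $r>k-1$, put $\varepsilon:=r-k+1$ and
$S_m:=\sum_{0\le s<k}(r-s)^{-m}$, so that
$\varepsilon^{-m}\le S_m\le k\varepsilon^{-m}$. Since $S_1$ decreases
from $\infty$ to $0$, there is a unique $r$ with $dS_1=L$. Take this
$r$, and let $\sigma:=r\sqrt{dS_2}$. Then
\begin{equation}\label{sizes}
  \varepsilon\le\frac{kd}{L},\qquad
  d\le\frac{dr^2}{\varepsilon^2}\le\sigma^2
  \le\frac{kdr^2}{\varepsilon^2}.
\end{equation}
In particular, $r$ is bounded and $\sigma\to\infty$. Substituting
$x=re^{iu/\sigma}$ in \eqref{exact} gives
\begin{equation}\label{scaled}
  \E(X_{n;d,j})=\frac{A(r)e^{Lr}}{2\pi\sigma P(r)^d}
  \int_{-\pi\sigma}^{\pi\sigma}
  \frac{A_n(re^{iu/\sigma})}{A(r)}\,e^{f(u/\sigma)}\dd u,
\end{equation}
where, with logarithms continuous in $t$ and vanishing at $t=0$,
\[
  f(t):=Lr(e^{it}-1)-d\sum_{0\le s<k}\log\frac{re^{it}-s}{r-s}.
\]
By \eqref{gauss}, the fraction under the integral sign is uniformly
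bounded, and tends to $1$ for each fixed $u$.

The choice of $r$ gives $f(0)=f'(0)=0$ and $f''(0)=-\sigma^2$. The
third derivative of each logarithm is a fixed cubic polynomial in
$re^{it}/(re^{it}-s)$, a quantity of modulus at most $r/\varepsilon$.
Also $Lr\le kdr/\varepsilon$. Hence
$f'''=O(dr^3/\varepsilon^3)=O(\sigma^3/\sqrt d)$, and
\[
  f(u/\sigma)=-u^2/2+O(|u|^3/\sqrt d)\to-u^2/2.
\]
To dominate the integrand, observe that every term of $f$ has real
part at most $0$, and keep only the term $s=k-1$. For $|t|\le\pi$,
\[
  |re^{it}-(k-1)|^2=\varepsilon^2+4r(k-1)\sin^2(t/2)
  \ge\varepsilon^2+4t^2/\pi^2.
\]
So, for $d\ge2$, Bernoulli's inequality and \eqref{sizes} give
\[
  |e^{f(u/\sigma)}|
  \le\Bigl(1+\frac{4u^2}{\pi^2\varepsilon^2\sigma^2}\Bigr)^{-d/2}
  \le\Bigl(1+\frac{2u^2}{\pi^2kr^2}\Bigr)^{-1}
  =O\Bigl(\frac1{1+u^2}\Bigr).
\]
By dominated convergence, the integral in \eqref{scaled} tends to
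$\sqrt{2\pi}$. Therefore
\begin{equation}\label{main}
  \E(X_{n;d,j})\sim\frac{A(r)\,n^{r/k}}{\sqrt{2\pi}\,\sigma\,P(r)^d}.
\end{equation}
It remains to rewrite this in the two stated forms.

\medskip\noindent\emph{The form \eqref{E2}.}
With $x=k\theta-1$, the equation for $\lambda_1(w)$ reads $P(x)=w$.
The map $r\mapsto\rho=P(r)$ is a bijection from $(k-1,\infty)$ to
$(0,\infty)$. If $\operatorname{Re}x\ge r$ and $x\ne r$, then
$|P(x)|>P(r)$, factor by factor. Thus $\lambda_1(\rho)=(r+1)/k$.
Since $\mathrm{d}\log\rho/\mathrm{d}r=S_1$, differentiation and
substitution in \eqref{h} give
\begin{equation}\label{dict}
  \rho\lambda_1'(\rho)=\frac1{kS_1},\qquad
  \rho\lambda_1'(\rho)+\rho^2\lambda_1''(\rho)=\frac{S_2}{kS_1^3},
  \qquad h_{j,1}(\rho)=\frac{G(r)}{rS_1}.
\end{equation}
So the equation defining $\rho$ is $dS_1=L$, and the square root in
\eqref{E2} equals $\sqrt{2\pi}\,\sigma/(rS_1)$. The right-hand sides
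of \eqref{E2} and \eqref{main} are therefore equal.

\medskip\noindent\emph{The form \eqref{E1}.}
Suppose now that $\eta:=d/L\to0$. Then $\varepsilon=O(\eta)$ by
\eqref{sizes}, and $q:=\varepsilon/\eta=\varepsilon S_1=1+O(\eta)$.
It follows that $q-\log q=1+O(\eta^2)$ and
$\log Q(\varepsilon)=H_{k-1}\eta+O(\eta^2)$, whence
\[
  \frac{n^{r/k}}{P(r)^d}
  =n^{1-1/k}\Bigl(\frac{k\,e^{q}}{\eta\,q\,Q(\varepsilon)}\Bigr)^d
  =n^{1-1/k}\Bigl(\frac{e\log n}{d}\Bigr)^d
  e^{-H_{k-1}d\eta+O(d\eta^2)}.
\]
Moreover, $A(r)\to\Gamma(1/k)j/k$ and
$\sigma\sim(k-1)(\log n)/(k\sqrt d)$. Inserting these in
\eqref{main} and using $(d-1)!\sim\sqrt{2\pi/d}\,(d/e)^d$ gives
\eqref{E1}.
\end{proof}

The exponent in \eqref{E1} is asymptotic to $-kH_{k-1}d^2/\log n$,
which settles the range of the simplified estimate.

\begin{corollary}
For $1\le d=o(\log n)$, the estimate \eqref{E0} holds if and only if
$d=o(\sqrt{\log n})$. If $d\sim a\sqrt{\log n}$ with $a>0$, the ratio
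of its left side to its right side tends to $e^{-kH_{k-1}a^2}$.
\end{corollary}

We also recover the Gaussian shape of the expected profile found
in~\cite{DHBS}. Let $\mu:=1/(kH_k)$ and
$v:=(kH_k^3)^{-1}\sum_{1\le i\le k}i^{-2}$.

\begin{corollary}
If $d=\lfloor\mu\log n+\xi\sqrt{v\log n}\rfloor$, then, uniformly for
$\xi=o((\log n)^{1/6})$,
\[
  \E(X_{n;d,j})\sim\frac{n\,e^{-\xi^2/2}}{\sqrt{2\pi v\log n}}.
\]
\end{corollary}

\begin{proof}
Let $\Lambda(\tau):=\lambda_1(e^\tau)-1/k$. Taking $r=k$ in
\eqref{dict}, and using $G(k)=P'(k)=H_k$, we find $\Lambda(0)=1$,
$\Lambda'(0)=\mu$, $\Lambda''(0)=v$ and $h_{j,1}(1)=1/k$. The number
$\tau=\log\rho$ solves $\Lambda'(\tau)=\alpha:=d/\log n$, so Taylor's
formula gives
\[
  \Lambda(\tau)-\alpha\tau
  =1-\frac{(\alpha-\mu)^2}{2v}+O(|\alpha-\mu|^3).
\]
Hence $\rho^{-d}n^{\lambda_1(\rho)-1/k}\sim ne^{-\xi^2/2}$. Since
$\rho\to1$ and $\Gamma(1/k)/k=\Gamma(1+1/k)$, the claim follows from
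\eqref{E2}.
\end{proof}

\end{document}
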